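\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sphere}{{\mathbb{S}^{d-1}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\Oreg}{O_{\mathrm{reg}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[A short proof of the low energy expansions]{A Short Proof of the Low Energy Expansions in Geometric and Obstacle Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

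\begin{document}

\begin{abstract}
Strohmaier and Waters computed the low energy expansions of the generalised eigenfunctions and the resolvent of the Laplacian on $p$-forms, on a manifold with obstacles that is Euclidean at infinity. We give a short direct proof. The scattering problem is restricted to a compact domain, and the singular part of its solution is obtained by inverting one finite matrix indexed by harmonic forms. The entries of this matrix follow from the recurrence relation of the Hankel functions. One computation covers all dimensions $d\geq3$, and it needs no spectral representation, no analytic Fredholm theorem and no cohomology. The method also gives the two dimensional expansions, where we correct the choice of the bounded resonant one-forms.
\end{abstract}

\maketitle

\section{Introduction and Setting}

On a closed manifold a gap separates the harmonic forms from the rest of the spectrum of the Hodge Laplacian. If the manifold has a Euclidean end, the continuous spectrum reaches down to zero, and the square integrable harmonic forms interact with waves of low frequency through their tails at infinity. The simplest such form is the electric field of a charged conductor in $\R^3$. Strohmaier and Waters \cite{SW} described this interaction explicitly. They expressed the first terms of the generalised eigenfunctions and of the resolvent at zero energy through the harmonic forms and their multipole coefficients.

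Their proof starts from the Fredholm theorem for Hahn meromorphic functions \cite{MS}, which gives a resolvent expansion with unknown coefficients. These are determined by repeated comparison with the spectral representation, using Rellich's uniqueness theorem and the unitarity of the scattering matrix. Odd and even dimensions are treated separately, with further arguments for $d=3,4,5$. A final step uses the identification of harmonic forms with cohomology classes to decide when the second coefficient vanishes.

The purpose of this paper is to obtain the same expansions by solving the equation directly. On a compact part of the manifold the scattering problem reads $(T_0-\lambda^2G_\lambda)v=F$, where $T_0$ is a self-adjoint Fredholm operator and $G_\lambda$ is explicit. The singular part of the solution is found by inverting $-\lambda^2G_\lambda$ on the kernel of $T_0$. For $d\geq3$ this kernel is the space of $L^2$-harmonic forms, and on it $G_\lambda$ is the $L^2$ inner product plus a small correction. The correction produces the second term of the expansions.

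Threshold expansions for Schr\"odinger operators go back to Jensen and Kato \cite{JK} and Murata \cite{Mu}, and a general theory for exterior problems is due to Vainberg \cite{Va}. Conic ends are treated by Guillarmou and Hassell \cite{GH} and, for forms, by Guillarmou and Sher \cite{GS}. Pauly \cite{Pa} gives low frequency expansions for the generalised Maxwell system. More recently, Christiansen and Datchev \cite{CD} obtained explicit expansions for general black box perturbations in the plane, by a method that they note applies in other dimensions. When zero is an eigenvalue they too begin with an analytic Fredholm theorem and identify the coefficients afterwards, by resolvent identities and boundary pairings. Charalambous and Waters \cite{CW} carry the spectral representation of \cite{SW} over to co-closed forms on asymptotically conic manifolds.

The tools used here are classical. Truncation by the exact Dirichlet-to-Neumann map of a sphere is standard in numerical analysis \cite{KG}. Ammari and N\'ed\'elec \cite{AN} expanded such a boundary condition to study Maxwell's equations at low frequency; see also \cite{GC} for the exterior Steklov problem. The recursion for the logarithmic derivative of an outgoing wave, and the relation of its energy derivative to the exterior $L^2$-norm, are familiar from $R$-matrix theory \cite{LT}. Our inversion formula is a Schur complement, a device used systematically at thresholds by Jensen and Nenciu \cite{JN}. The argument that replaces cohomology is the textbook proof that a localised steady current has no monopole moment. Our contribution is to combine these so that the existence of the expansion and its coefficients come out of the same identity.

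\subsection{Setup and notations}

We follow the conventions of \cite{SW}. Let $X$ be a complete connected oriented Riemannian manifold of dimension $d\geq2$, in which the complement of a compact set is identified isometrically with the exterior of a ball in $\R^d$. Let $\calO\subset X$ be open, relatively compact and smoothly bounded, possibly empty, and assume that $M=X\setminus\calO$ is connected. We take the Euclidean end to be disjoint from $\overline\calO$. On it we write $x=r\theta$ and regard $p$-forms as $\Lambda^p\C^d$-valued functions by means of the Cartesian frame. Spherical harmonics also take values in $\Lambda^p\C^d$. For large $R$ put $M_R=M\setminus\{r>R\}$. We fix a smooth function $\chi$ that is supported in the end and equals one near infinity. Inner products are linear in the first argument.

Let $\Delta=\der\delta+\delta\der$ act on $p$-forms with the relative boundary conditions $u_{\tan}=0$, $(\delta u)_{\tan}=0$ on $\partial\calO$. This is the self-adjoint operator of the quadratic form $\|\der u\|^2+\|\delta u\|^2$ on $\{u\in H^1(M):u_{\tan}=0\}$. Its kernel $\calH$ therefore consists of the closed and co-closed $L^2$-forms with $u_{\tan}=0$. We use two standard facts, see \cite[Chapter 5, \S9]{Ta}. The first is Gaffney's inequality
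\begin{equation}\label{gaffney}
\|u\|_{H^1}^2\leq C\left(\|\der u\|^2+\|\delta u\|^2+\|u\|^2\right)
\end{equation}
for $u\in H^1$ with $u_{\tan}=0$ and support in a fixed compact set. The second is elliptic regularity: a weak solution $u\in H^1_\loc$ of $\Delta u=f\in H^k_\loc$ with relative boundary conditions lies in $H^{k+2}_\loc$, and
\begin{equation}\label{elliptic}
\|u\|_{H^{k+2}(M_{R'})}\leq C\left(\|f\|_{H^k(M_R)}+\|u\|_{H^1(M_R)}\right),\qquad R'<R .
\end{equation}

By separation of variables every $u\in\calH$ has on the end a multipole expansion
\begin{equation}\label{multipole}
u(r\theta)=\sum_{\ell\geq0}r^{2-d-\ell}(\sigma_\ell u)(\theta),
\end{equation}
where $\sigma_\ell u$ is a spherical harmonic of degree $\ell$. For any form with such an expansion and any spherical harmonic $\Phi$ of degree $\ell$ put $a_u(\Phi)=\langle\Phi,\sigma_\ell u\rangle_{L^2(\sphere)}$. Let $P$ be the orthogonal projection onto $\calH$, let $u_1,\dots,u_N$ be an orthonormal basis of $\calH$, and set
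$$
a_j=a_{u_j},\qquad a^{(\ell)}_{kj}=\langle\sigma_\ell u_j,\sigma_\ell u_k\rangle,\qquad
P^{(\ell)}=\sum_{j,k=1}^Na^{(\ell)}_{kj}\langle\cdot,u_j\rangle u_k .
$$

Write $\kappa_\ell=\ell+\frac{d-2}2$. The free wave associated with $\Phi$ is
$$
\tilde j_\lambda(\Phi)=\Big(\frac\lambda{2\pi}\Big)^{\frac{d-1}2}\int_\sphere\ee^{-\rmi\lambda x\cdot\omega}\Phi(\omega)\,\der\omega
=(-\rmi)^\ell\sqrt{2\pi\lambda}\;r^{1-\frac d2}J_{\kappa_\ell}(\lambda r)\,\Phi(\theta).
$$
For $0<\arg\lambda<\pi$ the resolvent and the generalised eigenfunctions are
$$
R_\lambda=(\Delta-\lambda^2)^{-1},\qquad E_\lambda(\Phi)=\chi\tilde j_\lambda(\Phi)-R_\lambda[\Delta,\chi]\tilde j_\lambda(\Phi).
$$
For other $\lambda$ they are defined by analytic continuation of $R_\lambda:L^2_\comp\to H^2_\loc$, to the logarithmic cover of $\C\setminus\{0\}$ if $d$ is even. Near zero this continuation is constructed in the proof.

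\subsection{Statement of the main theorems}

Throughout, $\lambda\neq0$ is small, $\arg\lambda$ lies in an arbitrary fixed bounded interval containing $(0,\pi)$, and $\tau=-\log\lambda$. Put
$$
C_{d,\ell}=\frac{(-\rmi)^\ell\sqrt{2\pi}}{2^{\ell+\frac d2-1}\,\Gamma(\ell+\frac d2)},\qquad
s_n(\lambda)=\begin{cases}\rmi/\lambda,&n=3,\\ \tau/4,&n=4,\\ 0,&n\geq5.\end{cases}
$$
The main result is \cite[Theorem 1.4]{SW}, with its three cases written as one formula.

\begin{theorem}\label{thmE}
Let $d\geq3$ and let $\Phi$ be a spherical harmonic of degree $\ell$. Then
\begin{align*}
E_\lambda(\Phi)={}&(d-2+2\ell)\,C_{d,\ell}\,\lambda^{\ell+\frac{d-1}2}
\Big(-\frac1{\lambda^2}\sum_{j=1}^Na_j(\Phi)u_j+s_d(\lambda)\sum_{j,k=1}^Na^{(1)}_{kj}a_j(\Phi)u_k\Big)\\
&+O_{C^\infty(M)}\big(\lambda^{\ell+\frac{d-1}2}\big),
\end{align*}
where the remainder estimate holds for every continuous seminorm of $C^\infty(M)$. Moreover, for every $d\geq2$ the matrix $a^{(1)}$ and the operator $P^{(1)}$ vanish unless $p=1$ and $\partial\calO\neq\emptyset$.
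\end{theorem}

We call a Banach space valued function of $\lambda$ \emph{regular} if it has the form
$$
f(\lambda)\quad(d\text{ odd}),\qquad f(\lambda^2\tau^2,1/\tau)\quad(d\text{ even}),
$$
with $f$ holomorphic near the origin of $\C$ or $\C^2$. Its value at zero is $f(0)$. We write $\Oreg(h)$ for $h$ times a regular function. Sums and products of regular functions are regular, and so is the inverse when the value at zero is invertible. For even $d$ the functions $\lambda^2\tau$ and $\lambda^2$ are regular. The Taylor series of $f$ is then a normally convergent series in $\lambda^{2m}\tau^{2m-n}$, $m,n\geq0$, so a regular function is Hahn holomorphic in the sense of \cite{MS,SW}. A family of maps $L^2_\comp\to H^2_\loc$ is called regular if it is regular from $L^2(M_R)$ to $H^2(M_R)$ for every $R$. The next statement thus contains \cite[Theorems 1.5 and 1.6]{SW}.

\begin{theorem}\label{thmR}
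If $d\geq3$ then
$$
R_\lambda=-\frac P{\lambda^2}+s_d(\lambda)P^{(1)}+B(\lambda),
$$
where $B(\lambda):L^2_\comp\to H^2_\loc$ is regular.
\end{theorem}

In dimension two there are also resonant states, which we denote by $\varphi_\mu$ and $\psi$. If $p=2$ there is only $\varphi_1=(2\pi)^{-1/2}{*1}$. If $p=0$ there is only $\varphi_1=(2\pi)^{-1/2}$ when $\partial\calO=\emptyset$, and none otherwise.

Let $p=1$. Adding a point at infinity makes $M$ a compact Riemann surface with boundary $\partial\calO$. For each constant one-form $\Phi$ this surface carries a dipole potential, that is, a harmonic function $h_\Phi=\Phi\cdot x+O(1)$ on $M$ vanishing on $\partial\calO$. It is unique up to a constant. Define
\begin{equation}\label{phidef}
\varphi(\Phi)=\der h_\Phi-\sum_{j=1}^N\Big(\lim_{r\to\infty}\langle\der h_\Phi,u_j\rangle_{L^2(M_r)}\Big)u_j .
\end{equation}
The limits exist because $\der h_\Phi=\Phi+O(r^{-2})$ and $\sigma_0u_j=0$. Put $\varphi_\mu=\varphi(\Phi_\mu)$, where $\Phi_\mu=(2\pi)^{-1/2}\der x^\mu$, $\mu=1,2$. If $\partial\calO\neq\emptyset$ there is also the Green function with pole at infinity, a harmonic function $h_{\log}=\log\frac r2+\beta+O(r^{-1})$ vanishing on $\partial\calO$. In that case we put
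$$
\psi=(2\pi)^{-1/2}\,\der h_{\log},\qquad \tau_\beta=\tau+\frac{\rmi\pi}2+\beta-\gamma,
$$
where $\gamma$ is Euler's constant. Terms containing a state that is absent are to be omitted.

\begin{theorem}\label{thm2}
If $d=2$ then
$$
R_\lambda=-\frac P{\lambda^2}-\frac{\langle\cdot,\psi\rangle\psi}{\lambda^2\tau_\beta}
+\tau\Big(\frac14P^{(2)}+\sum_\mu\langle\cdot,\varphi_\mu\rangle\varphi_\mu\Big)+B(\lambda)
$$
with $B(\lambda)$ regular. Let $p=1$ and let $\Phi$ be a spherical harmonic of degree $\ell$. If $\ell=0$ then $E_\lambda(\Phi)=\sqrt{2\pi\lambda}\,\varphi(\Phi)+O_{C^\infty(M)}(\lambda^{1/2}/\tau)$. If $\ell\geq1$ then
\begin{align*}
E_\lambda(\Phi)=2\ell\,C_{2,\ell}\,\lambda^{\ell+\frac12}\Big(&-\frac1{\lambda^2}\sum_ja_j(\Phi)u_j-\frac{a_\psi(\Phi)\psi}{\lambda^2\tau_\beta}
+\frac\tau4\sum_{j,k}a^{(2)}_{kj}a_j(\Phi)u_k\\
&+\tau\sum_\mu a_{\varphi_\mu}(\Phi)\varphi_\mu\Big)+O_{C^\infty(M)}\big(\lambda^{\ell+\frac12}\big).
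\end{align*}
\end{theorem}

\begin{rem}
This is \cite[Theorems 1.7--1.9]{SW} with two changes. First, the powers of $2\pi$ are those of \cite[Section 3.3]{SW}; they are misprinted in the introduction there. Second, \cite{SW} takes $\varphi(\Phi)=\der h_\Phi$. By Green's formula this agrees with \eqref{phidef} when $P^{(2)}=0$, but in general the sum in \eqref{phidef} is needed. Indeed, if $\partial\calO=\emptyset$ then $E_\lambda(*\Phi)=*E_\lambda(\Phi)$, so the expansion for $\ell=0$ forces $\varphi(*\Phi)=*\varphi(\Phi)$. With $\varphi(\Phi)=\der h_\Phi$, the function $h_{\der x^1}+\rmi h_{\der x^2}$ would be meromorphic on the compactified surface with a single simple pole. This is impossible in positive genus.
\end{rem}

\subsection{Plan of the paper}

Section \ref{seccompact} transfers the scattering problem to $M_R$. Section \ref{secexp} inverts the resulting operator near zero, and Section \ref{secproofs} reads off the theorems. Section \ref{sectwo} is needed only for Theorem \ref{thm2}. The standard formulae for Bessel functions that we use are listed in Appendix \ref{app}. No result of \cite{SW} is used. We do not discuss the Birman-Krein formula and the spectral shift function, which are also studied there.

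\section{Stationary scattering theory on a compact domain}\label{seccompact}

Fix a large $R$ and let $V$ be the Hilbert space of $p$-forms $v\in H^1(M_R)$ with $v_{\tan}=0$ on $\partial\calO$. We extend each $v\in V$ to $r>R$ by the series \eqref{multipole} that has the same trace at $r=R$. This defines $\sigma_\ell v$. Since the trace lies in $H^{1/2}$,
\begin{equation}\label{trace}
\sum_\ell(1+\ell)R^{-2\kappa_\ell}\|\sigma_\ell v\|^2\leq C\|v\|_V^2 .
\end{equation}
We identify bounded sesquilinear forms on $V$ with operators, and bounded antilinear functionals with vectors, by means of the inner product of $V$.

\subsection{The problem at zero energy}

We have $\int_{r>R}|\nabla v|^2=\sum_\ell(\ell+d-2)R^{-2\kappa_\ell}\|\sigma_\ell v\|^2$. By \eqref{trace} the extension therefore maps $V$ continuously to $H^1_\loc(M)$, and
$$
q(v,w)=\langle\der v,\der w\rangle_{L^2(M)}+\langle\delta v,\delta w\rangle_{L^2(M)}
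$$
defines a bounded operator $T_0\geq0$ on $V$. Inequality \eqref{gaffney}, applied to $v$ times a cutoff, gives
$\|v\|_V^2\leq C\big(q(v,v)+\|v\|^2_{L^2(M_{R+1})}\big)$. The map $V\to L^2(M_{R+1})$ is compact, so $T_0$ is a self-adjoint Fredholm operator.

The kernel $\calZ$ of $T_0$ consists of the closed and co-closed forms on $M$ with $v_{\tan}=0$ that have an expansion \eqref{multipole}. These forms are smooth by elliptic regularity, and $\calH=\calZ\cap L^2$. Note that a non-zero term of degree $\ell$ in \eqref{multipole} is square integrable exactly when $\kappa_\ell>1$.

\begin{lemma}\label{static}
Let $v\in\calZ$.
\begin{enumerate}
\item[(i)] If $d\geq3$ then $\sigma_0v=0$. Hence $\calZ=\calH$.
\item[(ii)] If $p=1$ and $\partial\calO\neq\emptyset$ then $\sigma_1v$ is a constant multiple of $\der r$. Otherwise $\sigma_1v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $\chi v$ as a form on $\R^d$. The forms $\alpha_+=\der(\chi v)$ and $\alpha_-=\delta(\chi v)$ have compact support. Let $\omega_\pm$ be the constant forms obtained by integrating their coefficients over $\R^d$, and let $\calN$ be the radial fundamental solution of the Laplacian. The form $\chi v-\delta(\calN*\alpha_+)-\der(\calN*\alpha_-)$ is harmonic and bounded, so it is a constant $\omega_0$. Thus
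$$
v=\omega_0+\delta(\calN\omega_+)+\der(\calN\omega_-)+O(r^{-d}),\qquad r\to\infty,
$$
and the two middle terms are homogeneous of degree $1-d$. If $d\geq3$ then $v$ decays, so $\omega_0=0$ and (i) follows.

The coefficients of $\der x^i\wedge\alpha_+=\der(x^i\alpha_+)$ and of $\iota_{\partial_i}\alpha_-=-\delta(x^i\alpha_-)$ have integral zero. Hence $\der x^i\wedge\omega_+=0$ and $\iota_{\partial_i}\omega_-=0$ for all $i$. So $\omega_+=0$ unless $p=d-1$, and $\omega_-=0$ unless $p=1$. In these two cases Stokes' theorem, applied to a large ball in $\R^d$ and then to $M_r$, gives respectively
$$
*\omega_+=\pm\int_{\partial\calO}v=0,\qquad \omega_-=\pm\int_{\partial\calO}*v .
$$
Therefore $r^{1-d}\sigma_1v=\der(\calN\omega_-)$, and (ii) follows.
\end{proof}

\subsection{The outgoing boundary condition}

Write $H_\kappa=H^{(1)}_\kappa$ for the Hankel function. For $\kappa\geq0$ with $2\kappa\equiv d$ modulo $2$ put
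$$
\rho_\kappa=\frac{H_{\kappa-1}(z)}{zH_\kappa(z)},\quad z=\lambda R,\qquad\qquad m_\kappa(\lambda)=R^{2-2\kappa}\rho_\kappa .
$$

\begin{lemma}\label{hankel}
For small $\lambda$ none of the $H_\kappa(\lambda R)$ vanishes. One has
\begin{equation}\label{mlow}
m_{\frac12}=\frac\rmi\lambda,\qquad m_1=\tau+\frac{\rmi\pi}2-\gamma-\log\frac R2+\Oreg(\lambda^2\tau^2),\qquad m_0=-\frac1{\lambda^2m_1},
\end{equation}
and for $\kappa>1$
\begin{equation}\label{mhigh}
m_\kappa=\int_R^\infty r^{1-2\kappa}\,\der r+\lambda^2s_{2\kappa}(\lambda)+\lambda^2R^{-2\kappa}b_\kappa(\lambda).
\end{equation}
The $b_\kappa$ are regular, and are given by holomorphic functions with a common bound on a common polydisc.
\end{lemma}

\begin{proof}
Formula \eqref{mlow} and the non-vanishing for $\kappa\leq1$ follow from \eqref{Ahalf} and \eqref{Alog}. The recurrence in \eqref{Arec} reads $zH_{\kappa+1}/H_\kappa=2\kappa-z^2\rho_\kappa$. For $\kappa>0$ this gives
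\begin{equation}\label{rec}
\rho_{\kappa+1}=\frac1{2\kappa-z^2\rho_\kappa}=\frac1{2\kappa}+\frac{z^2}{2\kappa}\rho_\kappa\rho_{\kappa+1}.
\end{equation}
Start with $\kappa=\frac12$ if $d$ is odd and $\kappa=1$ if $d$ is even. By \eqref{mlow} the function $z^2\rho_\kappa$ is regular and vanishes at zero. Choose a polydisc on which $|z^2\rho_\kappa|\leq\frac12$ and $|z^2|\leq\frac14$. There $|2\kappa-z^2\rho_\kappa|\geq\frac12$. Hence $H_{\kappa+1}(z)\neq0$, and $\rho_{\kappa+1}$ is holomorphic with $|\rho_{\kappa+1}|\leq2$ and $|z^2\rho_{\kappa+1}|\leq\frac12$. By induction this holds for all higher indices on the same polydisc.

The integral in \eqref{mhigh} equals $R^{2-2\kappa}/(2\kappa-2)$, so \eqref{rec} proves \eqref{mhigh} for $\kappa>2$. In the two remaining cases \eqref{rec} gives
\begin{align*}
\rho_{\frac32}&=\frac1{1-\rmi z}=1+\rmi z+\Oreg(\lambda^2),\\
\rho_2&=\frac12+\frac{z^2}4\rho_1+\frac{z^4}4\rho_1^2\rho_2=\frac12+\frac{z^2\tau}4+\Oreg(\lambda^2).\qedhere
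\end{align*}
\end{proof}

Let $G_\lambda$ be the operator on $V$ given by the form
$$
g_\lambda(v,w)=\langle v,w\rangle_{L^2(M_R)}+\sum_\ell m_{\kappa_\ell}(\lambda)\langle\sigma_\ell v,\sigma_\ell w\rangle,
$$
and put $T_\lambda=T_0-\lambda^2G_\lambda$. Let $\tilde g(v,w)$ be the $L^2(M)$ inner product of $v$ and $w$ after the multipoles with $\kappa_\ell\leq1$ have been deleted in $r>R$. The degree $\ell$ part of the inner product over $r>R$ is $\langle\sigma_\ell v,\sigma_\ell w\rangle$ times the integral in \eqref{mhigh}. Hence
\begin{equation}\label{gexp}
g_\lambda=\tilde g+\sum_{\kappa_\ell\leq1}m_{\kappa_\ell}\langle\sigma_\ell\,\cdot,\sigma_\ell\,\cdot\rangle
+\lambda^2\sum_{1<\kappa_\ell\leq2}s_{2\kappa_\ell}\langle\sigma_\ell\,\cdot,\sigma_\ell\,\cdot\rangle+\Oreg(\lambda^2)
\end{equation}
as bounded forms on $V$. To justify the remainder, note that by \eqref{trace} the series $\sum R^{-2\kappa_\ell}b_{\kappa_\ell}\langle\sigma_\ell v,\sigma_\ell w\rangle$ converges uniformly on the polydisc and is bounded by $C\|v\|_V\|w\|_V$. It is thus a bounded weakly holomorphic family, and so it is holomorphic in norm. By \eqref{mlow} and \eqref{gexp}, \emph{the family $\lambda^2G_\lambda$ is regular and vanishes at zero.}

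\begin{lemma}\label{reduction}
Let $\lambda$ be small with $0<\arg\lambda<\pi$. For $f\in L^2(M_R)$ and a spherical harmonic $\Phi$ of degree $\ell$ we have
$$
T_\lambda\big(R_\lambda f|_{M_R}\big)=\langle f,\cdot\,\rangle_{L^2(M_R)},\qquad
T_\lambda\big(E_\lambda(\Phi)|_{M_R}\big)=c_\ell(\lambda)\,\langle\Phi,\sigma_\ell\,\cdot\,\rangle,
$$
where $c_\ell(\lambda)=(-\rmi)^\ell\sqrt{2\pi\lambda}\,\big(\frac{\rmi\pi}2R^{\kappa_\ell}H_{\kappa_\ell}(\lambda R)\big)^{-1}$.
\end{lemma}

\begin{proof}
By density we may take $f$ smooth and supported in the interior of $M_R$. Let $U$ be $R_\lambda f$ or $E_\lambda(\Phi)$. Let $v=U|_{M_R}$, extended by \eqref{multipole}, and let $w\in V$. Apply Green's formula on $M_R$ and on $\{r>R\}$, where $v$ is harmonic. The boundary conditions remove the terms on $\partial\calO$, and there is no term at infinity since $|\nabla v||w|=o(r^{1-d})$. With the pointwise isometry $\mathrm{cl}=\der r\wedge{}-\iota_{\partial_r}$ we obtain
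$$
q(v,w)=\langle\Delta U,w\rangle_{L^2(M_R)}+\int_{r=R}\big\langle(\der+\delta)(U-v),\mathrm{cl}\,w\big\rangle,
$$
the derivatives being taken from the side $r>R$. As $U-v$ vanishes at $r=R$, we have $(\der+\delta)(U-v)=\mathrm{cl}\,\partial_r(U-v)$ there, and the integrand equals $\langle\partial_r(U-v),w\rangle$. Write $U=\sum_nr^{2-d-n}y_n(r)$, with $y_n(r)$ a spherical harmonic of degree $n$. Then $y_n(R)=\sigma_nv$, and
\begin{equation}\label{green}
q(v,w)=\langle\Delta U,w\rangle_{L^2(M_R)}+\sum_nR^{1-2\kappa_n}\langle y_n'(R),\sigma_nw\rangle .
\end{equation}

The form $U=R_\lambda f$ is a square integrable solution of the Helmholtz equation in $r>R$. So $y_n$ is a multiple of $r^{\kappa_n}H_{\kappa_n}(\lambda r)$, and \eqref{Arec} gives
$$
R^{1-2\kappa_n}y_n'(R)-\lambda^2m_{\kappa_n}y_n(R)=0 .
$$
For $U=E_\lambda(\Phi)$ the only change is that $y_\ell$ has the extra summand $(-\rmi)^\ell\sqrt{2\pi\lambda}\,r^{\kappa_\ell}J_{\kappa_\ell}(\lambda r)\Phi$. By the Wronskian \eqref{Awr}, the left hand side of the last equation is then $c_\ell(\lambda)\Phi$ for $n=\ell$. Substitution into \eqref{green} proves both formulae.
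\end{proof}

\section{Expansions near zero}\label{secexp}

Choose a basis $(e_j)$ of $\calZ$, and let $\Omega_\lambda$ be the matrix with entries $(\Omega_\lambda)_{kj}=g_\lambda(e_j,e_k)$. When it is invertible we define a finite rank operator on $V$ by
$$
K_\lambda F=\sum_{j,k}(\Omega_\lambda^{-1})_{kj}F(e_j)\,e_k .
$$

\begin{proposition}\label{inverse}
Suppose that $\Omega_\lambda$ is invertible for small $\lambda$, and that $K_\lambda G_\lambda$ and $G_\lambda K_\lambda$ are regular. Then $T_\lambda$ is invertible for small $\lambda$, and
$$
T_\lambda^{-1}=-\lambda^{-2}K_\lambda+\Oreg(1).
$$
\end{proposition}

\begin{proof}
We omit the index $\lambda$. Let $\Pi$ be the orthogonal projection of $V$ onto $\calZ$. By the definition of $K$ we have $T_0K=0$ and $\Pi GK=\Pi$. The family
$$
S=T(1-KG)+\Pi=T_0+\Pi-\lambda^2G(1-KG)
$$
is regular and its value $T_0+\Pi$ at zero is invertible, so $S^{-1}$ is regular. Moreover $\Pi S=\Pi$, whence $T(1-KG)S^{-1}=1-\Pi$. It follows that
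$$
T\Big(-\lambda^{-2}K+(1-KG)S^{-1}(1-GK)\Big)=GK+(1-\Pi)(1-GK)=1 .
$$
As a small perturbation of $T_0$, the operator $T$ is Fredholm of index zero. This right inverse is therefore its inverse.
\end{proof}

\subsection{Analysis when $d\geq3$}

By Lemma \ref{static} we can take $e_j=u_j$, and $\sigma_0u_j=0$. Only $\ell=0$ can occur in the first sum in \eqref{gexp}, so the functionals $g_\lambda(u_j,\cdot)$ and $g_\lambda(\cdot,u_j)$ are regular. Since $\tilde g(u_j,u_k)=\delta_{jk}$, $2\kappa_1=d$ and $\kappa_2>2$, the same formula gives
$$
\Omega_\lambda=1+\lambda^2s_d\,a^{(1)}+\Oreg(\lambda^2),\qquad
\Omega_\lambda^{-1}=1-\lambda^2s_d\,a^{(1)}+\Oreg(\lambda^2).
$$
For the inverse we used $(\lambda^2s_d)^2=\Oreg(\lambda^2)$. The hypotheses of Proposition \ref{inverse} hold, and so
\begin{equation}\label{main3}
T_\lambda^{-1}F=-\frac1{\lambda^2}\sum_jF(u_j)u_j+s_d(\lambda)\sum_{j,k}a^{(1)}_{kj}F(u_j)u_k+\Oreg(1)F .
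\end{equation}

\subsection{Analysis when $d=2$}\label{sectwo}

Now $\kappa_\ell=\ell$, and $\calH$ is the common kernel of $\sigma_0$ and $\sigma_1$ in $\calZ$. The forms $\varphi_\mu$ and $\psi$ lie in $\calZ$. The $\sigma_0\varphi_\mu$ are orthonormal, and
$$
\sigma_1\varphi_\mu=0,\qquad\sigma_0\psi=0,\qquad\sigma_1\psi=(2\pi)^{-1/2}\der r .
$$
The three groups $(\varphi_\mu)$, $\psi$, $(u_j)$ together form a basis of $\calZ$. For $p=1$ this follows from Lemma \ref{static}(ii). For $p=0,2$ it holds because closed and co-closed forms are then constant multiples of $1$ or $*1$.

By \eqref{phidef} we have $\tilde g(\varphi_\mu,u_j)=0$. Green's formula on $M_r$, applied to $h_{\log}$, gives
$$
\langle\psi,u_j\rangle_{L^2(M_r)}=O(r^{-1}\log r),\qquad\|\psi\|^2_{L^2(M_r)}=\log\frac r2+\beta+o(1).
$$
The multipole of degree one on $M_r\setminus M_R$ contributes $\log(r/R)$ to the last norm. Thus $\tilde g(\psi,u_j)=0$ and $\tilde g(\psi,\psi)=\log\frac R2+\beta$. By \eqref{mlow} and \eqref{gexp} we obtain $\Omega_\lambda=\Theta+W$, where in block form
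$$
\Theta=\begin{pmatrix}m_0&0&0\\0&\tau_\beta&0\\0&0&1+\frac14\lambda^2\tau a^{(2)}\end{pmatrix},\qquad
W=\Oreg\begin{pmatrix}1&1&\lambda^2\tau\\1&\lambda^2\tau^2&\lambda^2\tau\\\lambda^2\tau&\lambda^2\tau&\lambda^2\end{pmatrix},
$$
and $\Oreg$ applies to each block. The diagonal blocks of $\Theta^{-1}$ are
$$
-\lambda^2\tau+\Oreg(\lambda^2),\qquad\tau_\beta^{-1},\qquad1-\tfrac14\lambda^2\tau a^{(2)}+\Oreg(\lambda^2).
$$
Multiplying out, we see that $\Theta^{-1}W$ and $W\Theta^{-1}$ are regular and vanish at zero, and that $\Theta^{-1}W\Theta^{-1}=\Oreg(\lambda^2)$. Therefore
$$
\Omega_\lambda^{-1}=(1+\Theta^{-1}W)^{-1}\Theta^{-1}=\Theta^{-1}(1+W\Theta^{-1})^{-1}=\Theta^{-1}+\Oreg(\lambda^2).
$$
For $e$ in the three groups, the functionals $g_\lambda(e,\cdot)$ and $g_\lambda(\cdot,e)$ are $\Oreg(m_0)$, $\Oreg(\tau_\beta)$ and $\Oreg(1)$ respectively. The first two expressions for $\Omega_\lambda^{-1}$ thus show that $K_\lambda G_\lambda$ and $G_\lambda K_\lambda$ are regular. The third, with Proposition \ref{inverse}, gives
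\begin{equation}\label{main2}
\begin{split}
T_\lambda^{-1}F={}&-\frac1{\lambda^2}\sum_jF(u_j)u_j-\frac{F(\psi)\psi}{\lambda^2\tau_\beta}\\
&+\frac\tau4\sum_{j,k}a^{(2)}_{kj}F(u_j)u_k+\tau\sum_\mu F(\varphi_\mu)\varphi_\mu+\Oreg(1)F .
\end{split}
\end{equation}

\section{Proofs of the main theorems}\label{secproofs}

It remains to insert the two right hand sides of Lemma \ref{reduction} into \eqref{main3} and \eqref{main2}.

\begin{proof}[Proof of Theorem \ref{thmR}]
Take $F=\langle f,\cdot\,\rangle$ in \eqref{main3}. This shows that $B(\lambda)=R_\lambda+\lambda^{-2}P-s_dP^{(1)}$ extends from $0<\arg\lambda<\pi$ to a regular family $L^2(M_R)\to H^1(M_R)$. Hence $\Delta B(\lambda)=1+\lambda^2R_\lambda$ is regular on $L^2(M_R)$. Let $\eta$ be a cutoff that equals one on $M_{R-1}$ and vanishes for $r\geq R-\frac12$. Then
$$
\eta B(\lambda)=(\Delta+1)^{-1}\big(\eta(\Delta+1)B(\lambda)+[\Delta,\eta]B(\lambda)\big)
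$$
is regular with values in $H^2(M_R)$, by \eqref{elliptic}. Since $R$ is arbitrary, $B(\lambda)$ is regular.

The continuation of $R_\lambda$ exists on a punctured disc or sector that does not depend on $R$. Indeed, the identities
$$
\chi R_\lambda=R^0_\lambda\big(\chi+[\Delta,\chi]R_\lambda\big),\qquad R_\lambda\chi=\big(\chi-R_\lambda[\Delta,\chi]\big)R^0_\lambda
$$
express $R_\lambda$ through its compression to one fixed $M_R$ and the Euclidean resolvent $R^0_\lambda$, which is holomorphic for $\lambda\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
The last assertion follows from Lemma \ref{static}(ii). For the expansion take $F=\langle\Phi,\sigma_\ell\,\cdot\,\rangle$, so that $F(u_j)=a_j(\Phi)$. By Lemma \ref{reduction} and analytic continuation, $E_\lambda(\Phi)|_{M_R}=c_\ell(\lambda)T_\lambda^{-1}F$. By \eqref{Asmall},
\begin{equation}\label{cexp}
c_\ell(\lambda)=(d-2+2\ell)\,C_{d,\ell}\,\lambda^{\ell+\frac{d-1}2}\big(1+\varepsilon_{\kappa_\ell}(\lambda R)\big)^{-1}.
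\end{equation}
If $\ell\geq1$ the last factor is $1+O(\lambda^2)$, while $T_\lambda^{-1}F=O(\lambda^{-2})$. If $\ell=0$ the last factor is bounded, and $T_\lambda^{-1}F=O(1)$ because all $a_j(\Phi)$ vanish. In both cases \eqref{main3} gives the stated expansion, with a remainder $w_\lambda$ that is $O(\lambda^{\ell+\frac{d-1}2})$ in $H^1(M_R)$.

The explicit terms are harmonic, satisfy the boundary conditions, and are of order $\lambda^{\ell+\frac{d-5}2}$ in $C^\infty(M)$. So $w_\lambda$ satisfies the boundary conditions and
$$
\Delta w_\lambda=\lambda^2E_\lambda(\Phi)=\lambda^2w_\lambda+O_{C^\infty(M)}\big(\lambda^{\ell+\frac{d-1}2}\big).
$$
Iterating \eqref{elliptic} gives the same bound for $w_\lambda$ in $H^k(M_{R-1})$ for all $k$ and $R$. The neighbourhood of zero used here may depend on $R$. This affects only the constants, because $E_\lambda(\Phi)$ is holomorphic on a fixed punctured disc or sector.
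\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Repeat the two preceding proofs with \eqref{main2} in place of \eqref{main3}. Only the factor $c_\ell$ for $\ell\leq1$ needs attention. If $\ell=1$, the last factor in \eqref{cexp} is $1+O(\lambda^2\tau)$. This suffices, since $a_j(\Phi)=0$ and hence $T_\lambda^{-1}F=O(\lambda^{-2}\tau^{-1})$. If $\ell=0$, then $F$ vanishes on $\psi$ and on $\calH$, so $T_\lambda^{-1}F=\tau\varphi(\Phi)+O(1)$. Finally $c_0(\lambda)=\sqrt{2\pi\lambda}/(\tau+O(1))$ by \eqref{Alog}.
\end{proof}

\begin{rem}
The scattering amplitude $A_\lambda$ is defined by $E_\lambda(\Phi)=\tilde j_\lambda(\Phi)+\tilde h_\lambda(A_\lambda\Phi)$ on the end, where $\tilde h_\lambda$ is $\tilde j_\lambda$ with $J$ replaced by $\frac12H$ in each degree. Pairing this at $r=R$ with a spherical harmonic $\Psi$ of degree $n$ gives
$$
\langle A_\lambda\Phi,\Psi\rangle=\frac{\rmi(-1)^nc_n(\lambda)}{2\lambda}\big\langle\sigma_n\big(E_\lambda(\Phi)|_{M_R}\big),\Psi\big\rangle
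-2\,\frac{J_{\kappa_\ell}(\lambda R)}{H_{\kappa_\ell}(\lambda R)}\langle\Phi,\Psi\rangle .
$$
For $d\geq3$ the last quotient is $O(\lambda^{2\ell+d-2})$. Inserting Theorem \ref{thmE} and \eqref{cexp} therefore yields the expansion of these matrix elements in \cite[Theorem 1.10]{SW}.
\end{rem}

\appendix

\section{Bessel and Hankel functions}\label{app}

The following formulae are in \cite[\S\S10.4--10.8, 10.16]{NIST}. For $Z=J$ or $Z=H$,
\begin{gather}
Z_{\kappa-1}+Z_{\kappa+1}=\frac{2\kappa}zZ_\kappa,\qquad(z^\kappa Z_\kappa)'=z^\kappa Z_{\kappa-1},\label{Arec}\\
J_{\kappa-1}H_\kappa-J_\kappa H_{\kappa-1}=-\frac{2\rmi}{\pi z},\label{Awr}\\
H_{-\frac12}=\rmi H_{\frac12}=\sqrt{\frac2{\pi z}}\,\ee^{\rmi z},\qquad H_{-1}=-H_1 .\label{Ahalf}
\end{gather}
The series for $H_0$ and $H_1$ have the form
\begin{equation}\label{Alog}
\begin{split}
\frac{\rmi\pi}2H_0(z)&=-\log\frac z2+\frac{\rmi\pi}2-\gamma+z^2\big(f_1(z^2)+f_2(z^2)\log z\big),\\
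\frac{\rmi\pi}2zH_1(z)&=1+z^2\big(f_3(z^2)+f_4(z^2)\log z\big),
\end{split}
\end{equation}
with entire functions $f_1,\dots,f_4$. For fixed $\kappa>0$, as $z\to0$ with bounded argument,
\begin{equation}\label{Asmall}
\frac{\rmi\pi}2z^\kappa H_\kappa(z)=2^{\kappa-1}\Gamma(\kappa)\big(1+\varepsilon_\kappa(z)\big),
\end{equation}
where $\varepsilon_{\frac12}=O(z)$, $\varepsilon_1=O(z^2\log z)$, and $\varepsilon_\kappa=O(z^2)$ for $\kappa>1$.

\end{document}
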